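\documentclass[11pt,fleqn,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\allowdisplaybreaks

\newcommand{\p}{\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathrm T}
\newcommand{\cA}{\mathcal A}
\newcommand{\ini}{\mathop{\rm in}\nolimits}
\newcommand{\Ext}{\mathop{\rm Ext}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\par\noindent{\LARGE\bf
Closed-form fundamental solutions and\\ recursion operators of linear evolution equations
\par}

\vspace{8mm}\par\noindent\hspace*{10mm}\parbox{140mm}{\small
We prove a converse to the symmetry method of constructing fundamental solutions.
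Suppose that a linear evolution equation of arbitrary order, with $n$ space variables and analytic coefficients,
has a fundamental solution of closed form, i.e., one that is D-finite in the space variables and the coordinates of the pole.
Then the equation admits $2n$ rational recursion operators with algebraically independent symbols,
and the fundamental solution is a component of a joint eigenvector of commuting matrices of recursion operators.
For coefficients that are algebraic in the space variables, $2n$ is the greatest possible number of independent recursion operators,
and it is attained, locally, if and only if the equation has a closed-form complete integral.
An example shows that nonlocal operators cannot be omitted from this criterion.
As applications, we prove that the heat, Smoluchowski and Kramers equations with real polynomial potentials in any dimension
have closed-form fundamental solutions exactly for potentials of degree at most two,
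and that the Kolmogorov backward equation with power diffusivity has one exactly for the exponents~$0$ and~$5$.
}\par\vspace{4mm}

\section{Introduction}

The integration of linear partial differential equations by means of symmetries goes back to Lie~\cite{lie},
whose aim was to represent solutions by definite integrals with explicit kernels.
The most important kernel of this kind is a fundamental solution.
For the ultraparabolic equation $u_t+xu_y=u_{xx}$, it was found by Kolmogorov~\cite{kolm},
\begin{gather}\label{eq:Gamma}
\Gamma(t,x,y;\xi,\eta)=\frac{\sqrt3}{2\pi t^2}
\exp\left(-\frac{(x-\xi)^2}{4t}-\frac3{t^3}\Big(y-\eta-\frac t2(x+\xi)\Big)^2\right),\quad t>0.
\end{gather}
Formulas like this one are rare, and there are well-developed methods for deriving them from symmetries.
We mention the approach of Berest~\cite{bere} and Aksenov~\cite{akse}, which was applied to~\eqref{eq:Gamma} in~\cite{kova},
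and the works~\cite{crad,crpl,gung} on parabolic equations.
In quantum mechanics, Dodonov, Malkin and Man'ko~\cite{dodo} computed propagators as eigenfunctions of integrals of motion.

All these results lead from symmetries to a formula.
That fundamental solutions should be sought among invariant solutions is called an empirical observation in~\cite{kova}.
Without a converse theorem, a shortage of symmetries does not exclude an explicit formula.
A good illustration is given by the Kolmogorov backward equations with power diffusivity,
\begin{gather}\label{eq:Fbeta}
\mathcal F'_\beta\colon\quad u_t+xu_y=|x|^\beta u_{xx},\quad \beta\in\R.
\end{gather}
Koval, Dos Santos Cardoso-Bihlo and Popovych~\cite{kcp} classified their point symmetries and Lie reductions
and found that eight exponents, $\beta=-1,0,\dots,6$, are exceptional.
They asked which further properties distinguish these exponents.
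Their classification does not determine for which~$\beta$ there is a counterpart of~\eqref{eq:Gamma}.

In the present paper, we prove the converse for the entire class of linear evolution equations
\begin{gather}\label{eq:E}
\mathcal E\colon\quad u_t=Lu,\quad L=\sum_\alpha a^\alpha(t,x)\p^\alpha,\quad x=(x_1,\dots,x_n),
\end{gather}
with analytic coefficients and with no restrictions on the order, the type or~$n$.
By a closed form we mean a function that is D-finite in the variables other than~$t$.
By a symmetry we mean a recursion operator that is a ratio of differential operators.
These notions are defined in Section~\ref{sec:Main}, where we also state the main result, Theorem~\ref{thm:Main}.
It says that a closed-form complete integral, in particular a closed-form fundamental solution,
forces the existence of $2n$ independent recursion operators.
It also forces an action of the $n$th Weyl algebra by recursion operators on finitely many copies of~$\mathcal E$.
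If the coefficients are algebraic in~$x$, then each of these properties in turn yields a closed-form complete integral.
The Weyl algebra of symmetries that was found for~$\mathcal F'_0$ in~\cite{pkp} is thus an instance of a general law.

The two directions are proved in Sections~\ref{sec:Forward} and~\ref{sec:Converse}, and several of the tools have earlier sources.
We use Bernstein's theory of holonomic modules~\cite{bern,bjor}, which was applied to special functions in~\cite{zeil}.
Holonomic kernels are viewed as quantized correspondences in~\cite{kont},
and pairs of differential operators acting equally on a kernel are counted in~\cite{casp}.
Bimodules that are finitely generated on one side over a Weyl algebra are known to be holonomic~\cite{laur}.
Our bimodules are only finite-dimensional over its ring of fractions,
and we extract holonomic submodules from them by a homological argument in the spirit of~\cite{resc,staf}.
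The isoperimetric argument in Section~\ref{sec:Count} adapts those of Zhang~\cite{zhan} and Bell~\cite{bell}.

The criterion is effective because recursion operators survive the passage to scaling limits.
In Section~\ref{sec:Limits}, we deduce that all trajectories of the classical limits of an equation with a closed-form kernel are algebraic.
This settles the closed-form problem for the heat, Smoluchowski and Kramers equations with real polynomial potentials in all dimensions.
The class~\eqref{eq:Fbeta} requires a finer analysis, which is carried out in Section~\ref{sec:Power} and leaves precisely $\beta=0$ and $\beta=5$.
In Section~\ref{sec:Nonlocal}, we construct an equation that has a closed-form complete integral
but no nontrivial linear generalized symmetries.
The scope of the results and some open problems are discussed in Section~\ref{sec:Conclusion}.

\section{Complete integrals and recursion operators}\label{sec:Main}

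The coefficients of~$L$ are complex-valued real-analytic functions on $I\times\Omega$,
where $I$ is an open interval and $\Omega\subseteq\R^n$ is a domain.
A meromorphic function is a ratio of analytic ones.
Let $k$ be the field of meromorphic functions of $t\in I$,
and let $K$ be the field generated over $k(x)$ by the coefficients of~$L$ and all their derivatives.
We say that $\mathcal E$ has \emph{algebraic coefficients} if they are algebraic over~$k(x)$, in which case $K$ is finite over $k(x)$.
The indices~$a$ and~$b$ run from~$1$ to~$n$, and $\p_a:=\p_{x_a}$.
Consider the rings
\[
A:=k[x]\langle\p_1,\dots,\p_n\rangle\ \subseteq\ D:=K\langle\p_1,\dots,\p_n\rangle\ \subset\ F,
\]
where $F$ is the division ring of fractions of the Ore domain~$D$.
The order and the principal symbol extend multiplicatively from~$D$ to~$F$.
Symbols lie in $K(\zeta)$, where $\zeta_a$ is the symbol of~$\p_a$.

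A (rational) \emph{recursion operator} of~$\mathcal E$ is an element of the kernel~$S$ of the derivation
\[
\T\colon F\to F,\quad \T Q:=Q_t-[L,Q],
\]
cf.\ \cite[Section~5.1]{olve}.
The elements $Q\in S\cap D$ give linear generalized symmetries $(Qu)\p_u$.
The set $S$ is a division ring.
If $\sum_jc_js_j=0$, where $s_j\in S$ and the functions $c_j\in k$ are linearly independent over~$\C$,
then applying powers of~$\T$ and inverting the Wronskian matrix gives $s_j=0$.
Hence the ring~$Sk$ generated by~$S$ and~$k$ is $S\otimes_\C k$.
It is a directed union of Noetherian domains and thus an Ore domain.
We denote its division ring of fractions by $\hat S\subseteq F$.

Let $p(t,x,\xi)$ be a smooth function on $I\times\Omega\times\Xi$, where $\Xi\subseteq\R^n$ is a domain.
We say that $p$ is of \emph{closed form} if, with respect to each of the $2n$ variables $x_a$ and~$\xi_a$,
it satisfies a nontrivial homogeneous linear ordinary differential equation
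whose coefficients are polynomial in $(x,\xi)$ and analytic in~$t$.
Equivalently, the derivatives of~$p$ with respect to $(x,\xi)$ span a finite-dimensional space over $k(x,\xi)$.
Such spans are taken in the space~$\mathcal C$ of ratios of smooth functions to nonzero analytic ones.

\begin{remark}
This class is closed under sums, products and differentiation in $(x,\xi)$.
It contains the algebraic functions of $(x,\xi)$ and the exponential, logarithmic, error, Bessel and hypergeometric functions of algebraic arguments,
with arbitrary analytic dependence on~$t$.
It is not closed under composition and therefore depends on the coordinates.
For example, the lognormal density is of closed form in logarithmic coordinates only after passing to them.
\end{remark}

We call $p$ a \emph{complete integral} of~$\mathcal E$ if $p_t=Lp$ and no nonzero element of~$D$ annihilates~$p$.
A~\emph{fundamental solution} with pole at the time $0\in I$ is a smooth family of solutions $p(t,x,\xi)$, $t\ne0$, $x,\xi\in\Omega$,
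that has limits~$p_\pm$ in $\mathcal D'(\Omega\times\Omega)$ as $t\to\pm0$ with $p_+-p_-=\delta(x-\xi)$.
It is of closed form if it is so for $t>0$ and for $t<0$.
Kernels of Cauchy problems, including transition densities, correspond to the case $p=0$ for $t<0$.
No boundary or growth conditions are imposed.

\begin{lemma}\label{lem:Fund}
A fundamental solution is a complete integral for $t>0$ or for $t<0$.
\end{lemma}

\begin{proof}
Suppose that $Pp=0$ for $t>0$, where $P\ne0$ belongs to the ring~$D$ of this subinterval.
After clearing denominators, $P=\sum_{j=1}^lc_j(t)P_j$, where the $c_j$ are meromorphic for $t>0$
and the operators~$P_j$ have coefficients analytic on the whole of $I\times\Omega$.
Take $l$ minimal.
Then some $l\times l$ determinant formed by values of coefficients of the $P_j$ at points of~$\Omega$ is a nonzero function of~$t$.
If the operators $P_j|_{t=0}$ are linearly dependent, then a constant linear change makes one of the $P_j$ divisible by~$t$,
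and the division lowers the order of this determinant at $t=0$.
We can therefore assume that they are independent.

Choose a sequence $t_i\to+0$ along which the vector $c/|c|$ converges.
In the limit, we obtain a nonzero operator~$P_+$ in~$x$ with analytic coefficients such that $P_+p_+=0$.
If $p$ is not complete for $t<0$ either, then we similarly obtain~$P_-$.
A nonzero common left multiple of~$P_+$ and~$P_-$ with analytic cofactors annihilates $\delta(x-\xi)$, which is impossible.
\end{proof}

\begin{theorem}\label{thm:Main}
Consider the following properties of an equation~$\mathcal E$ of the form~\eqref{eq:E}.
\begin{enumerate}\itemsep=0pt
\item[\rm(i)] $\mathcal E$ has a complete integral of closed form.
\item[\rm(ii)] The right $\hat S$-span $A\hat S$ of~$A$ in~$F$ is finite-dimensional.
\item[\rm(iii)] For some $r\geqslant1$, there are $r\times r$ matrices $X_a$ and~$Y_a$ of recursion operators of~$\mathcal E$ with
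\begin{gather}\label{eq:CCR}
[X_a,X_b]=[Y_a,Y_b]=0,\quad [X_a,Y_b]=\delta_{ab}.
\end{gather}
\item[\rm(iv)] $\mathcal E$ has $2n$ recursion operators whose principal symbols are algebraically independent over~$\C$.
\end{enumerate}
Then {\rm(i)} implies {\rm(ii)}, and {\rm(ii)} implies {\rm(iii)} and~{\rm(iv)}.
If $\mathcal E$ has algebraic coefficients, then {\rm(iv)} implies {\rm(ii)}, and {\rm(iii)} implies {\rm(i)} on a smaller domain,
so that the four properties are locally equivalent.
In this case, the number $2n$ in~{\rm(iv)} cannot be exceeded.
\end{theorem}

\begin{corollary}\label{cor:Fund}
If $\mathcal E$ has a fundamental solution of closed form, then it has the properties {\rm(i)--(iv)} for $t>0$ or for $t<0$.
\end{corollary}

We now collect the required facts on Weyl algebras.
Put $W:=\C[\xi]\langle\p_{\xi_1},\dots,\p_{\xi_n}\rangle$, $W_k:=k\otimes_\C W$ and $\cA:=A\otimes_\C W$.
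The last ring is the $2n$th Weyl algebra over~$k$.
By $A_j$ and~$\cA_j$ we denote the $k$-spans of the products of at most~$j$ canonical generators.
An element~$v$ of an $\cA$-module is \emph{holonomic} if $\dim_k\cA_jv=O(j^{2n})$.
The following assertions are standard, see \cite{bern} and \cite[Chapters~1 and~2]{bjor}.
\begin{itemize}\itemsep=0pt
\item[(H1)]
Holonomic elements form a submodule, and each of them generates a module of finite length.
Any element of an $\cA$-module that is a finite-dimensional space over $k(x,\xi)$ is holonomic.
The tensor product over $k[x,\xi]$ of holonomic elements is holonomic.
\item[(H2)]
A finitely generated $\cA$-module~$M$ with $\Ext^{2n}_\cA(M,\cA)\ne0$ contains a nonzero holonomic submodule,
namely $\Ext^{2n}_\cA(\Ext^{2n}_\cA(M,\cA),\cA)$.
\item[(H3)]
If $v$ is holonomic, then $\cA v$ has finite rank over each of the rings $A$, $W_k$ and $k[x,\xi]$.
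\end{itemize}
For~(H3), it suffices to note that $l$ elements that are independent over one of these rings
give $\dim_k\cA_{j+c}v\geqslant l\binom{j+2n}{2n}$ for some constant~$c$.

\begin{lemma}\label{lem:Bij}
Let $N$ be a finite-dimensional vector space over~$F$ on which the $k$-algebra~$W_k$ acts by $F$-linear maps.
Then each nonzero element of~$W_k$ acts bijectively.
\end{lemma}

\begin{proof}
By the Ore property, the $W_k$-torsion of~$N$ is both an $F$-subspace and a $W_k$-submodule.
A basis of it, and hence all of it, is annihilated by a single nonzero element of~$W_k$.
Since the ring~$W_k$ is simple, the torsion is zero.
Injective endomorphisms of~$N$ are bijective.
\end{proof}

\section{From closed-form solutions to symmetries}\label{sec:Forward}

\subsection{Invariance of closed-form complete integrals}

\begin{proposition}\label{pro:Inv}
Let $p$ be a complete integral of closed form.
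Then there are $B_1=1$, $B_2,\dots,B_r\in W$ and matrices $X_a$ and~$Y_a$ over~$S$ satisfying~\eqref{eq:CCR}
such that the column~$\mathbf u$ of the solutions $u^i:=B_ip$ obeys the equations
\[
X_a\mathbf u=\xi_a\mathbf u,\quad Y_a\mathbf u=\p_{\xi_a}\mathbf u.
\]
These equations are understood after left multiplication by a suitable nonzero element of~$D$ that clears the denominators.
\end{proposition}

\begin{proof}
Consider the left vector space $N:=F\otimes_DDWp$ over~$F$, where $DWp\subset\mathcal C$.
It is spanned by~$Wp$ and is finite-dimensional by (H1) and~(H3).
The completeness of~$p$ means that $p\ne0$ in~$N$.
Choose a basis $u^i=B_ip$ with $B_1=1$.
The algebra~$W$ acts on~$N$ by $F$-linear maps,
so the formula $Bu^i=\sum_j\rho_{ij}(B)u^j$ defines an antihomomorphism~$\rho$ from~$W$ to the $r\times r$ matrices over~$F$.

Fix~$B$ and~$i$, and consider all tuples $(P_0,\dots,P_r)\in D^{r+1}$ with $P_0Bu^i=\sum_jP_ju^j$ in~$\mathcal C$.
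Their left $F$-span is the line through $(1,\rho_{i1}(B),\dots,\rho_{ir}(B))$.
For any solution~$u$ and any $P\in D$, we have $(\p_t-L)Pu=(\T P)u$.
Therefore, the set of these tuples, and with it the line, is stable under~$\T$.
As $\T1=0$, this gives $\T\rho_{ij}(B)=0$.
It remains to put $X_a:=\rho(\xi_a)$ and $Y_a:=\rho(\p_{\xi_a})$.
\end{proof}

For the kernel~\eqref{eq:Gamma} we have $r=1$, and the equations $X_a\mathbf u=\xi_a\mathbf u$ are the familiar ones,
\[
(2t\p_x+t^2\p_y+x)\Gamma=\xi\Gamma,\quad (y-tx-t^2\p_x-\tfrac13t^3\p_y)\Gamma=\eta\Gamma.
\]

\begin{proof}[Proof of {\rm(i)}$\Rightarrow${\rm(ii)}]
We keep the above notation.
Let $f_1,\dots,f_l\in A$ be right linearly independent over~$\hat S$, and let $\sum_sf_sC_sp=0$ with $C_s\in W_k$.
In~$N$ we have $C_sp=\sum_jg_{sj}u^j$ with $g_{sj}\in Sk$.
Hence $\sum_sf_sg_{sj}=0$ for each~$j$, and all the $g_{sj}$ vanish.
Thus $C_sp=0$ in~$N$, and $C_s=0$ by Lemma~\ref{lem:Bij}.
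This shows that $f_1p,\dots,f_lp\in\cA p$ are independent over~$W_k$, so $l$ is bounded by~(H3).
\end{proof}

\begin{proof}[Proof of {\rm(ii)}$\Rightarrow${\rm(iii)}]
The left multiplications by~$\p_a$ and~$x_a$ on $A\hat S$ are represented by matrices over~$\hat S$ that satisfy~\eqref{eq:CCR}.
Their entries are ratios of elements of $S\otimes k$.
Choose $t_0\in I$ at which the finitely many functions of~$t$ involved are analytic and none of the denominators vanishes.
The Laurent expansion in $\tau=t-t_0$ embeds $S\otimes k$, and hence~$\hat S$, in the division ring $S((\tau))$.
The entries are mapped to $S[[\tau]]$, and setting $\tau=0$ gives the required matrices.
\end{proof}

\subsection{Initial forms of recursion operators}

By~(ii), the powers of any element of~$A$ are right linearly dependent over~$\hat S$.
Clearing denominators, we obtain for each $f\in\{x_1,\dots,x_n,\p_1,\dots,\p_n\}$ a relation
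\begin{gather}\label{eq:Rel}
\sum_jf^js_j=0,\quad\mbox{where}\quad s_j\in Sk\quad\mbox{are not all zero}.
\end{gather}

We will take leading terms in~\eqref{eq:Rel} with respect to several filtrations.
Each of them is given by a degree, with values in an ordered abelian group, on a ring of differential operators,
and the associated graded ring is an Ore domain.
The degree and the initial form $\ini Q$ then extend multiplicatively to ratios of operators.
In a finite sum, the initial forms of the terms of the greatest degree add up either to zero or to the initial form of the sum.
In a vanishing sum, they add up to zero.

\begin{lemma}\label{lem:Trdeg}
Let the relations~\eqref{eq:Rel} hold with $s_j\in SR$, where $R\subset k$ is a finitely generated $\C$-algebra of transcendence degree~$m$.
Suppose that initial forms commute
and that those of the $x_a$, the $\p_a$ and the elements of~$R$ generate a field of transcendence degree $2n+m$ over~$\C$.
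Then $S$ contains $2n$ elements whose initial forms are algebraically independent over~$\C$.
\end{lemma}

\begin{proof}
Let $\Phi_0$ and~$\Phi_1$ be the fields generated by the initial forms of elements of~$S$ and of~$SR$, respectively.
By~\eqref{eq:Rel}, $\ini x_a$ and $\ini\p_a$ are algebraic over~$\Phi_1$,
and so the transcendence degree of~$\Phi_1$ is at least $2n+m$.
If that of~$\Phi_0$ is less than~$2n$,
then there are $g_0,\dots,g_m\in SR$ whose initial forms are algebraically independent over~$\Phi_0$.
Taking initial forms, we see that the products $g_0^{i_0}\cdots g_m^{i_m}$ are left linearly independent over~$S$.
There are $(j+1)^{m+1}$ such products with all exponents at most~$j$.
They lie in the $S$-span of the monomials of degree $O(j)$ in the generators of~$R$, which has dimension $O(j^m)$.
This is a contradiction.
\end{proof}

For the filtration by order, initial forms are principal symbols, and the assumptions of Lemma~\ref{lem:Trdeg} hold.
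This proves the implication (ii)$\Rightarrow$(iv).

\section{From symmetries to closed-form solutions}\label{sec:Converse}

In this section, the coefficients of~$\mathcal E$ are algebraic.
Let $F_0\subseteq F$ be the ring of fractions of~$A$.
The left $F_0$-span of~$K$ is finite-dimensional and is stable under right multiplication by~$D$.
Nonzero elements of~$D$ act on it injectively and hence bijectively.
Therefore $F=F_0K$, and similarly $F=KF_0$.
In particular, each nonzero element of~$D$ has a nonzero left multiple in~$A$.

\subsection{Counting independent recursion operators}\label{sec:Count}

Let $Q_1,\dots,Q_d\in S$ have algebraically independent principal symbols $\sigma_1,\dots,\sigma_d$.
All dimensions in the formulas below are over~$k$.
For a finite-dimensional $k$-subspace $V\subset F$, put
\[
\mathsf b(V):=\sum_{c=1}^d\big(\dim(V+VQ_c)-\dim V\big).
\]

\begin{lemma}\label{lem:Iso}
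If $0\ne V\subset\hat S$, then $\mathsf b(V)\geqslant(\dim V)^{1-1/d}$.
\end{lemma}

\begin{proof}
Multiplying on the left by a common denominator, we assume that $V\subset S\otimes k$.
Extend the filtration of~$S$ by order to $S\otimes k$ by $k$-linearity.
Then $\dim\mathop{\rm gr}V=\dim V$, and $\mathop{\rm gr}(V+VQ_c)$ contains $\mathop{\rm gr}V+\sigma_c\mathop{\rm gr}V$.
The commutative domain $\mathop{\rm gr}S$ is torsion-free over $\C[\sigma_1,\dots,\sigma_d]$,
so its finitely generated submodules embed in free ones.
We can thus regard $\mathop{\rm gr}V$ as a subspace of $k[\sigma_1,\dots,\sigma_d]^l$.

For a fixed monomial order, the leading exponents of this subspace form a set~$Z$ of $\dim V$ points in $l$ disjoint copies of~$\mathbb N_0^d$.
The $c$th summand of $\mathsf b(V)$ is at least $|(Z+e_c)\setminus Z|$,
which is at least the number of lines in the direction~$e_c$ that meet~$Z$.
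By the Loomis--Whitney inequality~\cite{loom}, a set of $z$ points in~$\mathbb N_0^d$ meets at least $z^{1-1/d}$ lines in one of the coordinate directions.
It remains to sum over the copies and to use the subadditivity of $z^{1-1/d}$.
\end{proof}

\begin{proof}[Proof of the bound $d\leqslant2n$ and of {\rm(iv)}$\Rightarrow${\rm(ii)}]
Fix a left basis $(f_i)$ of~$F$ over~$F_0$ and put $V_j:=\sum_iA_jf_i$.
Then $\dim V_j$ is a polynomial in~$j$ of degree~$2n$.
There are $e\in\mathbb N$ and $0\ne P\in A_e$ with $Pf_iQ_c\in V_e$ for all~$i$ and~$c$.
The right multiplication by~$Q_c$ maps the subspace $\sum_iA_{j-e}Pf_i$ of~$V_j$, whose dimension is $\dim V_{j-e}$, into~$V_j$.
Hence $\mathsf b(V_j)=O(j^{2n-1})$.

Let $\ell_1,\dots,\ell_q\colon F\to\hat S$ be right $\hat S$-linear functionals.
Denote by~$E_s$ the common kernel of the first~$s$ of them, with $E_0:=F$.
Suppose that $V_j\cap E_q=0$ and that the spaces $U_s:=\ell_s(V_j\cap E_{s-1})$ are nonzero.
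Their dimensions~$w_s$ add up to $\dim V_j$.
Since $\ell_s\big((V_j+V_jQ_c)\cap E_{s-1}\big)$ contains $U_s+U_sQ_c$, Lemma~\ref{lem:Iso} gives
\begin{gather}\label{eq:Pieces}
\mathsf b(V_j)\geqslant\sum_s\mathsf b(U_s)\geqslant\sum_sw_s^{1-1/d}\geqslant\big(\max_sw_s\big)^{-1/d}\dim V_j.
\end{gather}
As $w_s\leqslant\dim V_j$, letting $j\to\infty$ we obtain $d\leqslant2n$.

Now let $d=2n$ and suppose that (ii) fails.
Then no nonzero finite-dimensional right $\hat S$-subspace $U\subset F$ satisfies $AU\subseteq U$.
Indeed, such a subspace would be stable under~$F_0$, and $F=KF_0U=KU$ would be finite-dimensional.

Take any nonzero $k$-subspace $V'\subseteq V_j$.
By the above, the spaces $A_iV'\hat S$ strictly increase with~$i$.
For $i=1,\dots,j$, choose $P_i\in A_i$ and a functional~$\ell'_i$ that vanishes on $A_{i-1}V'$ but not on $P_iV'$.
Then $\dim\ell'_i(P_iV')\leqslant\dim A_iV'-\dim A_{i-1}V'$, and these differences add up to at most $\dim V_{2j}$.
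Hence one of the functionals $\ell\colon v\mapsto\ell'_i(P_iv)$ satisfies
\[
0<\dim\ell(V')\leqslant j^{-1}\dim V_{2j}.
\]
Applying this successively to $V'=V_j\cap E_{s-1}$, we construct functionals with $\max_sw_s=O(j^{2n-1})$.
Then \eqref{eq:Pieces} bounds $\mathsf b(V_j)$ from below by a positive multiple of $j^{2n-1+1/(2n)}$, which is a contradiction.
\end{proof}

\subsection{Construction of a complete integral}

\begin{proof}[Proof of {\rm(iii)}$\Rightarrow${\rm(i)}]
Let $N:=F^r$ be the space of rows, on which $\T$ acts componentwise.
Define
\[
\xi_av:=vX_a,\quad \p_{\xi_a}v:=vY_a,\quad \p_tv:=\T v+Lv.
\]
By~\eqref{eq:CCR}, this makes $N$ a module over $F\otimes_\C W$, and in particular over~$\cA$.
The operator~$\p_t$ commutes with~$W$ and satisfies $\p_t(Qv)=Q_tv+Q\p_tv$ for $Q\in F$.
Let $N^{\rm h}$ be the submodule of holonomic elements of~$N$.
It is stable under~$K$ by~(H1).
It is stable under~$\p_t$ since $\cA_j\p_tv\subseteq\cA_jv+\p_t(\cA_jv)$,
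and the $k$-span of the latter set has dimension at most $2\dim\cA_jv$.
Therefore, $N^{\rm h}$ is stable under~$D$ and~$\T$.

\medskip\noindent
\emph{Step 1: $N^{\rm h}\ne0$.}
Let $M\ne0$ be a cyclic $\cA$-submodule of~$N$.
The ring $\mathcal R:=F_0\otimes_\C W$ is the Ore localization of~$\cA$ at $A\setminus\{0\}$,
and $N':=\mathcal R\otimes_\cA M=F_0M$ is nonzero and finite-dimensional over~$F_0$.
Thus $W\otimes_\C N'$, where $W$ acts on the first factor and $F_0$ acts on the second one, is a free $\mathcal R$-module of finite rank.
As $z$ runs through the $2n$ generators of~$W$, the endomorphisms
\[
w\otimes v\mapsto wz\otimes v-w\otimes zv
\]
of this module commute with each other.
Their Koszul complex is a free resolution of~$N'$ of length~$2n$.
Indeed, its associated graded complex with respect to the degree in~$W$ is the Koszul complex of a polynomial ring tensored by~$N'$.

Put $N'^*:={\rm Hom}_{F_0}(N',F_0)$.
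The last cohomology of the dual complex is the quotient of $N'^*\otimes_\C W$ by the elements $\phi\otimes zw-\phi z\otimes w$, i.e.,
\[
\Ext^{2n}_{\mathcal R}(N',\mathcal R)=N'^*\otimes_WW=N'^*\ne0.
\]
Since $\Ext$ commutes with the localization, we have $\Ext^{2n}_\cA(M,\cA)\ne0$, and (H2) applies.

\medskip\noindent
\emph{Step 2: there is a nonzero $v\in N^{\rm h}$ with $\p_tv=Lv$.}
The nonzero subspace $FN^{\rm h}=F_0N^{\rm h}$ of~$F^r$ is stable under~$\T$.
Take in it a nonzero row~$e$ with the least number of nonzero entries, normalized so that one entry equals~$1$.
Then $\T e=0$.
We have $Pe=g\in N^{\rm h}$ for some nonzero $P\in A$.

By Lemma~\ref{lem:Bij}, $N$ is a vector space over the ring of fractions~$G$ of~$W_k$,
and its subspace $G\cA g$ is finite-dimensional by~(H3).
The operator~$P$ acts on this subspace $G$-linearly and injectively, and hence bijectively.
Since $P$ is injective on all of~$N$, it follows that $e\in G\cA g$.
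Thus $Be\in N^{\rm h}$ for some nonzero $B\in W_k$.
Write $B=\sum_jc_jB_j$ with nonzero $B_j\in W$ and $\C$-linearly independent $c_j\in k$.
All the elements $\T^l(Be)=\sum_jc_j^{(l)}B_je$ lie in~$N^{\rm h}$, and hence so does $v:=B_1e$.
This element is nonzero and satisfies $\T v=0$.

\medskip\noindent
\emph{Step 3: choice of the parameters.}
Let $M_0$ be a simple submodule of $\cA v$, and let $0\ne g\in M_0$.
In any module over the first Weyl algebra over a field~$E$ of characteristic zero,
at least one of the rings $E[\xi_1]$ and $E[\p_{\xi_1}]$ acts freely on a given nonzero vector.
Otherwise this vector would generate a nonzero finite-dimensional module, which does not exist.

Apply this to~$g$ with $E=k(x)$.
Replacing $(\xi_1,\p_{\xi_1})$ by $(\p_{\xi_1},-\xi_1)$ if necessary, we can assume that $g$ remains nonzero after localization to $k(x,\xi_1)$.
Repeat the argument over this field for~$\xi_2$, and so on.
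The replacements do not affect holonomicity.
In the end, $g$ is not a torsion element over $k[x,\xi]$.
The $k[x,\xi]$-torsion of~$M_0$ is then a proper submodule and hence is zero.

Let $V$ be the localization of $DWv=K\cA v$ at $k[x,\xi]\setminus\{0\}$.
By~(H3), it is a finite-dimensional vector space over $K(\xi)$.
It carries commuting actions of $\p_t$, $\p_a$ and~$\p_{\xi_a}$, and it contains~$M_0$.
If a nonzero element of~$D$ annihilated $v$ in~$V$, then the image of $DWv$ in~$V$ would be a torsion $D$-module.
Then $g$ would be annihilated by a nonzero element of~$A$, which is impossible because $M_0\subset F^r$.
Thus $v$ is not a $D$-torsion element of~$V$.

\medskip\noindent
\emph{Step 4: realization by functions.}
The space~$V$ is a flat connection in the variables $(t,x,\xi)$.
By the Frobenius theorem, it has an invertible analytic fundamental matrix near a generic point.
This gives $K(\xi)$-linear maps $\phi_1,\dots,\phi_s$, $s=\dim_{K(\xi)}V$, from~$V$ to meromorphic functions.
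They commute with all the derivatives and are linearly independent over the meromorphic functions.
The functions $p_i:=\phi_i(v)$ are closed-form solutions of~$\mathcal E$ near this point.

Suppose that none of them is complete.
By the Ore property, they are all annihilated by a single nonzero operator $\sum_\alpha c_\alpha(t,x)\p^\alpha$ with meromorphic coefficients.
Then the coordinates of the vectors $\p^\alpha v$, which lie in $K(\xi)$, satisfy the linear relation with the coefficients~$c_\alpha$.
Clearing denominators and splitting with respect to~$\xi$, we obtain a homogeneous linear system over~$K$ for the~$c_\alpha$.
It has a nonzero solution and hence one in~$K$, contrary to Step~3.
\end{proof}

This completes the proof of Theorem~\ref{thm:Main}.

\section{Classical limits and polynomial potentials}\label{sec:Limits}

Fix $t_0\in I$ and $\theta>0$, and put $\tau:=t-t_0$.
We call a real-valued degree on~$F$ \emph{adapted} if $\T$ raises degrees by at most~$\theta$
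and each function $c_m\tau^m+c_{m+1}\tau^{m+1}+\cdots\in k$ with $c_m\ne0$ has the degree $-m\theta$ and the initial form $c_m\tau^m$.
Then $\T$ induces a derivation~$\bar\T$ of the ring of fractions of the associated graded ring, and $\bar\T\tau=1$.
The kernel~$\bar S$ of~$\bar\T$ contains the initial forms of all recursion operators.

\begin{lemma}\label{lem:Limit}
For an adapted degree, a relation~\eqref{eq:Rel} implies a relation $\sum_j(\ini f)^j\bar s_j=0$,
where $\bar s_j\in\bar S[\tau]$ are not all zero.
\end{lemma}

\begin{proof}
A nonzero element of~$Sk$ can be written as $\sum_ic_iQ_i$,
where $0\ne Q_i\in S$ and the functions $c_i\in k$ have distinct orders at~$t_0$.
Since $\bar\T\tau=1$, the powers of~$\tau$ are linearly independent over~$\bar S$.
Hence the initial forms of the terms cannot cancel, and the initial form of the sum lies in $\bar S[\tau,\tau^{-1}]$.
Now take the terms of the greatest degree in~\eqref{eq:Rel} and multiply by a power of~$\tau$.
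\end{proof}

\begin{proposition}\label{pro:Ham}
Assign the degrees $\deg\tau=-\theta$, $\deg x_a=w_a$ and $\deg\p_a=h-w_a$, where $h,\theta>0$.
Suppose that the coefficients of~$L$ are polynomial in those~$x_a$ for which $w_a\ne0$,
and that $L$ has the degree $h+\theta$ and the initial form $H(\tau,x,\zeta)$.
If $\mathcal E$ has a complete integral of closed form, then every solution of the Hamiltonian system
\begin{gather}\label{eq:Ham}
\dot x_a=-H_{\zeta_a},\quad \dot\zeta_a=H_{x_a}
\end{gather}
is an algebraic function of~$\tau$.
\end{proposition}

\begin{proof}
Taking a commutator lowers the sum of degrees by at least~$h$, and its leading part is the Poisson bracket.
Hence the graded ring is commutative, the degree is adapted, and
\[
\bar\T=\p_\tau-\sum_a(H_{\zeta_a}\p_{x_a}-H_{x_a}\p_{\zeta_a}).
\]
Thus $\bar S$ consists of meromorphic first integrals of~\eqref{eq:Ham}.
By Theorem~\ref{thm:Main} and Lemma~\ref{lem:Limit}, each $f\in\{x_a,\zeta_a\}$ satisfies an identity $\sum_{j,l}g_{jl}f^j\tau^l=0$,
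where $g_{jl}\in\bar S$ are not all zero.
For a dense set of initial data, this is a nontrivial polynomial equation of fixed degree for $f(\tau)$.
Normalizing its coefficients and passing to the limit, we obtain such an equation for all initial data.
\end{proof}

\begin{remark}\label{rem:Geodesics}
If $L$ is of order $m\geqslant2$, one can take $w_a=0$, $h=1$ and $\theta=m-1$ at a generic~$t_0$.
Then $H$ is the principal symbol of~$L$ at $t=t_0$.
For a diffusion equation, Proposition~\ref{pro:Ham} thus says that the normal geodesics of the diffusion metric must be algebraic functions of the arc length.
\end{remark}

\begin{theorem}\label{thm:Potentials}
Let $V$ be a real polynomial in any number of variables, and let $\gamma\in\R$.
Each of the heat, Smoluchowski and Kramers equations
\begin{gather*}
u_t=\Delta u-V(x)u,\\
u_t=\Delta u+\nabla\cdot\big(u\nabla V(x)\big),\\
u_t+x\cdot\nabla_yu=\Delta_xu+\nabla_x\cdot\big((\gamma x+\nabla V(y))u\big)
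\end{gather*}
has a closed-form fundamental solution on some domain if and only if $\deg V\leqslant2$.
The same holds for closed-form complete integrals.
\end{theorem}

\begin{proof}
For $\deg V\leqslant2$ and small $t>0$, the classical kernels of Mehler and Kolmogorov are exponentials of quadratic polynomials
in the space variables and the coordinates of the pole; see, e.g., \cite{dodo,horm}.

Let $d:=\deg V\geqslant3$, and let $V_d$ be the top homogeneous part of~$V$.
We apply Proposition~\ref{pro:Ham} with $\theta=d-2$.
For the three equations, the other degrees, the Hamiltonians and the consequences of~\eqref{eq:Ham} are, respectively,
\begin{alignat*}{3}
&\deg x=2,\ h=d+2,\quad&&H=|\zeta|^2-V_d,\quad&&\ddot x=2\nabla V_d,\\
&\deg x=1,\ h=d,&&H=|\zeta|^2+\zeta\cdot\nabla V_d,&&\ddot x=\tfrac12\nabla|\nabla V_d|^2,\\
&\deg x=d,\ \deg y=2,\ h=1,\qquad&&H=\zeta^x\cdot\nabla V_d(y)-x\cdot\zeta^y,\qquad&&\ddot y=-\nabla V_d.
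\end{alignat*}
In each case, we obtain a system $\ddot z=\nabla U(z)$, every solution of which comes from a solution of~\eqref{eq:Ham}.
Here $U\ne0$ is a real homogeneous polynomial of degree $m\geqslant3$.

At a point~$e$ of the unit sphere where $|U|$ is maximal, we have $\nabla U(e)=mU(e)e\ne0$.
Hence there is a nonconstant solution $z=q(\tau)e$ with $\dot q^2=1+2U(e)q^m$.
For $m\geqslant3$, the differential ${\rm d}\tau={\rm d}q/w$ is holomorphic on the compact Riemann surface of the curve $w^2=1+2U(e)q^m$.
If $q(\tau)$ were algebraic, then $\tau$ would be a nonconstant holomorphic function on a finite branched covering of this surface, which is impossible.
Thus there is no closed-form complete integral and, by Lemma~\ref{lem:Fund}, no closed-form fundamental solution.
\end{proof}

\section{Kolmogorov backward equations with power diffusivity}\label{sec:Power}

In view of the symmetry $(x,y)\mapsto(-x,-y)$, we consider the equations~\eqref{eq:Fbeta} for $x>0$.

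\begin{theorem}\label{thm:Power}
The equation~$\mathcal F'_\beta$ has a closed-form fundamental solution on some domain if and only if $\beta\in\{0,5\}$.
The same holds for closed-form complete integrals.
\end{theorem}

The obstruction comes from the Lie reduction $u={\rm e}^{\lambda t+\mu y}\varphi(x)$.
It leads to the equation $L_\mu\varphi=\lambda\varphi$, or $\varphi_{xx}=q\varphi$, where
\[
L_\mu:=x^\beta\p_x^2-\mu x,\quad q:=x^{-\beta}(\lambda+\mu x).
\]
We first show that the scaling is the only deformation of $(\lambda,\mu)$ that a rational operator in~$x$ can compensate.
Put $\Lambda:=\mathbb Z+\beta\mathbb Z$, $E_0:=\C(t,y,\mu)$, $E:=E_0(\lambda)$ and $\Theta b:=-\frac12b_{xxx}+2qb_x+q_xb$.

\begin{lemma}\label{lem:Theta}
If $\beta\notin\{0,5\}$, $b\in E(x,x^\beta)$ and $\Theta b\in Ex^{-\beta}+Ex^{1-\beta}$, then $b\in Ex$.
\end{lemma}

\begin{proof}
Let $E[x^\Lambda]$ be the span of the monomials $x^\nu$, $\nu\in\Lambda$.
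The $E[x^\Lambda]$-module generated by $1$, $b$, $b_x$ and~$b_{xx}$ is stable under $x\p_x$.
Hence so is the nonzero ideal of its common denominators, and this ideal therefore contains a monomial.
Thus $b$ is a finite sum $\sum_\nu b_\nu x^\nu$.
We have
\[
\Theta x^\nu=\mu(2\nu+1-\beta)x^{\nu-\beta}+\lambda(2\nu-\beta)x^{\nu-\beta-1}-\tfrac12\nu(\nu-1)(\nu-2)x^{\nu-3}.
\]
This formula shows that the claim is invariant under the change $(\beta,\nu,\lambda,\mu)\mapsto(5-\beta,2-\nu,\mu,\lambda)$,
so let $\beta\leqslant5/2$.
Subtracting a multiple of~$x$, we assume that $b_1=0$.
Suppose that $b\ne0$, and let $\nu_-$ and~$\nu_+$ be the least and the greatest exponents in~$b$.
The coefficient of $x^{\nu_+-\beta}$ in $\Theta b$ gives $\nu_+\in\{0,(\beta-1)/2\}$.
In particular, all exponents in~$b$ are less than~$1$.

For $\beta\geqslant2$, the coefficient of $x^{\nu_--\beta-1}$ in $\Theta b$ must vanish.
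Up to the factor $b_{\nu_-}$, it equals $\lambda(2\nu_--\beta)$ if $\beta>2$ and $(\nu_--1)\big(2\lambda-\frac12\nu_-(\nu_--2)\big)$ if $\beta=2$.
Both expressions are nonzero.

For $\beta<2$, the coefficient of $x^{\nu_--3}$ must vanish, whence $\nu_-=0$.
All exponents in~$b$ then lie in $[0,1)$.
In the above formula, only the second term with $\nu=\nu_+$ contributes to the coefficient of $x^{\nu_+-\beta-1}$, and so $2\nu_+=\beta$.
Together with $\nu_+\in\{0,(\beta-1)/2\}$, this gives $\beta=0$, which is excluded.
\end{proof}

Let $\Phi$ be the ring of fractions of $D_1:=E_0(x,x^\beta)\langle\p_x\rangle$.
For $g\in E$, we denote by $g(L_\mu)\in\Phi$ the result of substituting $L_\mu$ for~$\lambda$.

\begin{lemma}\label{lem:Comm}
Let $\beta\notin\{0,5\}$, $Z\in\Phi$ and $[L_\mu,Z]=g_0(L_\mu)+xg_1(L_\mu)$ with $g_0,g_1\in E$.
Then $(3-\beta)\mu g_0=(2-\beta)\lambda g_1$.
If $g_0=g_1=0$, then $Z=g(L_\mu)$ for some $g\in E$.
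\end{lemma}

\begin{proof}
We are free to multiply~$Z$ on the right by $c(L_\mu)$ with $0\ne c\in E_0[\lambda]$, so we assume that $[L_\mu,Z]\in D_1$.
The nonzero right ideal $J:=\{P\in D_1\mid ZP\in D_1\}$ is then stable under left multiplication by~$L_\mu$.
This multiplication is an endomorphism of the differential module $D_1/J$, which has finite dimension over $E_0(x,x^\beta)$.
The endomorphism algebra of such a module is finite-dimensional over the field of constants~$E_0$.
Hence $c(L_\mu)\in J$ for some $c\ne0$, and we can assume that $Z\in D_1$.

Write $Z=\sum_j(a_j+b_j\p_x)L_\mu^j$ and put $a:=\sum_ja_j\lambda^j$, $b:=\sum_jb_j\lambda^j$.
Modulo the left ideal generated by $L_\mu-\lambda=x^\beta(\p_x^2-q)$, the commutation relation reads
\[
2a_x+b_{xx}=0,\quad \Theta b=x^{-\beta}(g_0+xg_1).
\]
By Lemma~\ref{lem:Theta}, $b=cx$ with $c\in E$.
Thus $g_0=c(2-\beta)\lambda$ and $g_1=c(3-\beta)\mu$.
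If both vanish, then $b=0$ and $a\in E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Power}]
For $\beta=0$, take the kernel~\eqref{eq:Gamma} extended by zero to $t\leqslant0$.
For $\beta=5$, we use the discrete equivalence transformation found in~\cite{kcp}.
If $u=x\tilde u(\tilde t,\tilde x,\tilde y)$ with $(\tilde t,\tilde x,\tilde y)=(y,1/x,t)$, then
$u_t+xu_y-x^5u_{xx}=x^2(\tilde u_{\tilde t}+\tilde x\tilde u_{\tilde y}-\tilde u_{\tilde x\tilde x})$.
Hence the locally integrable function
\begin{gather}\label{eq:Gamma5}
p=x\xi^{-4}\,\Gamma(y-\eta,1/x,t;1/\xi,0)
\end{gather}
satisfies $p_t+xp_y-x^5p_{xx}=\delta(t)\delta(x-\xi)\delta(y-\eta)$.
It is smooth and of closed form for $t\ne0$.
Pairing the equation with test functions of $(x,y,\xi,\eta)$ shows that the limits~$p_\pm$ exist and have the required difference.

By Lemma~\ref{lem:Fund}, it remains to exclude closed-form complete integrals for $\beta\notin\{0,5\}$.
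For $\beta=2$, this follows from Remark~\ref{rem:Geodesics}, since the Hamiltonian $H=x^2\zeta^2$ has the trajectories $x=x_0{\rm e}^{c\tau}$.
Let $\beta\notin\{0,2,5\}$, and suppose that such an integral exists.

We first remove the arbitrary dependence on~$t$.
On the ring $k[x^\Lambda,y]\langle\p_x,\p_y\rangle$, whose ring of fractions is~$F$, put
\[
\deg\tau=-1,\quad \deg x=-\deg\p_x=\frac1{\beta-2},\quad \deg y=-\deg\p_y=\frac{3-\beta}{\beta-2}.
\]
The operator $L=x^\beta\p_x^2-x\p_y$ is homogeneous of degree~$1$, so this degree is adapted.
The graded ring is the same ring of operators with $\C[\tau,\tau^{-1}]$ in place of~$k$, and $\bar\T Q=Q_\tau-[L,Q]$.
By Lemma~\ref{lem:Limit}, after renaming~$\tau$ as~$t$, we can assume that $k=\C(t)$ and that the relations~\eqref{eq:Rel} hold with $s_j\in S[t]$.

Next we expand at large $(t,y)$.
The formal series $\sum_{j\leqslant l}Q_j$, where $Q_j\in\Phi$ is homogeneous of degree~$j$ in $(t,y)$,
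form a division ring with respect to the product $\sum_i\frac1{i!}(\p_\mu^iQ)(\p_y^iQ')$.
The correspondence $\p_y\mapsto\mu$ embeds~$F$ in this ring, and there
\[
\T Q=Q_t+xQ_y-[L_\mu,Q],
\]
where the commutator is taken in~$\Phi$.
For a recursion operator $Q=Q_l+Q_{l-1}+\cdots$ with $Q_l\ne0$, we obtain
\[
[L_\mu,Q_l]=0,\quad [L_\mu,Q_{l-1}]=\p_tQ_l+x\p_yQ_l.
\]
Applying Lemma~\ref{lem:Comm} twice, we find that $Q_l=g(L_\mu)$, where $g\in E$ satisfies $(3-\beta)\mu g_t=(2-\beta)\lambda g_y$.
The solutions of this equation form the field of constants of a nonzero derivation of $E=\C(t,y,\lambda,\mu)$,
and the transcendence degree of this field is at most three.
Therefore, the leading terms~$Q_l$ of any four recursion operators commute and are algebraically dependent over~$\C$.
Their principal symbols with respect to~$\p_x$ are then dependent as well.

These symbols are the initial forms for the lexicographic degree $(l,\mathop{\rm ord}Q_l)$.
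The initial forms $t$, $x$, $y$, $\zeta$ and~$\mu$ of $t$, $x$, $y$, $\p_x$ and~$\p_y$ are algebraically independent.
Lemma~\ref{lem:Trdeg} with $R=\C[t]$ thus gives four recursion operators with independent initial forms, which is a contradiction.
\end{proof}

\section{Necessity of nonlocal operators}\label{sec:Nonlocal}

Theorem~\ref{thm:Main} becomes false if recursion operators are required to be differential.

\begin{proposition}\label{pro:Nonlocal}
There is a fourth-order equation of the form~\eqref{eq:E}, with $n=1$ and with coefficients polynomial in~$x$,
that has a closed-form complete integral and whose only differential recursion operators are the constants.
\end{proposition}

\begin{proof}
By the Riemann existence theorem, there is an analytic family $\psi(t,z)$ of rational functions of~$z$ of degree five
with eight simple critical points and with distinct finite critical values $t,c_1,\dots,c_7$, where the $c_i$ are constants.
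We place the critical point over~$t$ at $z=\infty$.
The function $v:=\psi_t/\psi_z$ is regular at the poles of~$\psi$.
It is also regular at the finite critical points, because $\psi_t=0$ there.
It grows as~$z^3$ at infinity and is thus a cubic polynomial in~$z$.

Identify~$A$ with $k[z]\langle\p_z\rangle$ via $z=\p_x$ and $\p_z=\p_x-x$, and put
\[
L:=v\p_z=v(t,\p_x)(\p_x-x).
\]
In the coordinates $(t,\psi)$, the operators $\p_t-v\p_z$ and $\psi_z^{-1}\p_z$ are the coordinate vector fields.
Hence $X=\psi_z^{-1}\p_z$ and $Y=\psi$ are recursion operators with $[X,Y]=1$,
and Theorem~\ref{thm:Main} gives a closed-form complete integral.

Let $Q=\sum_jq_j(t,x)\p_x^j$ be a nonzero recursion operator.
The leading coefficient of~$L$ depends only on~$t$.
The coefficient of $\p_x^{j+3}$ in the equation $Q_t=[L,Q]$ therefore expresses $\p_xq_j$ in terms of the $q_i$ with $i>j$.
By descending induction, all the $q_j$ are polynomial in~$x$, i.e., $Q\in A$.

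Let $g(t,z)\p_z^m$ be the top term of~$Q$ as an element of $k[z]\langle\p_z\rangle$.
Then $\phi:=g\psi_z^m$ is annihilated by $\p_t-v\p_z$, and so its minimal polynomial over $k(\psi)$ has coefficients in $\C(\psi)$.
If $\phi$ generated $k(z)$ over $k(\psi)$, then the branch points of~$\psi$ would not depend on~$t$.
Since the degree of this extension is prime, we have $\phi=f(\psi)$ with a rational function~$f$ over~$k$.

For a generic~$t$, the identity $f(\psi)=g\psi_z^m$ shows that $f$ is a polynomial of degree at most~$2m$
that vanishes to order at least $m/2$ at each of the seven points~$c_i$.
Thus $m=0$ and $Q=f\in k$, and the equation $\T Q=0$ makes $Q$ a constant.
\end{proof}

\section{Conclusion}\label{sec:Conclusion}

We have shown that the symmetry method misses no closed-form fundamental solution of a linear evolution equation,
provided that rational recursion operators are counted as symmetries.
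Each such solution is invariant in the sense of Proposition~\ref{pro:Inv},
and it can exist only if the equation has $2n$ independent recursion operators.
This turns the absence of symmetries into a proof that no closed formula exists,
as in Theorems~\ref{thm:Potentials} and~\ref{thm:Power}.
Among the eight exceptional exponents of~\cite{kcp}, and indeed among all real exponents, only $0$ and~$5$ admit such a formula.

Several questions remain open.
The construction of Section~\ref{sec:Converse} produces a complete integral, which need not be a fundamental solution.
We do not know which analytic assumptions guarantee that a fundamental solution can be chosen in closed form as well.
The solution~\eqref{eq:Gamma5} does not vanish for $t<0$,
and we have not determined whether the Cauchy problem for~$\mathcal F'_5$ has a closed-form kernel.
The example in Proposition~\ref{pro:Nonlocal} is of order four,
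so it is still possible that local generalized symmetries suffice for second-order equations.
Finally, Theorem~\ref{thm:Main} reduces the description of all ultraparabolic equations with algebraic coefficients and closed-form complete integrals
to a symmetry classification problem, which has yet to be solved.

\end{document}
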